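\documentclass[11pt]{amsart}
\usepackage{amssymb,amsmath,amsthm}
\newcommand{\R}{{\mathbb R}}
\newcommand{\pa}{\partial}
\newcommand{\na}{\nabla}
\newcommand{\D}{\mathcal D}
\newtheorem{thm}{Theorem}
\newtheorem{prop}{Proposition}
\newtheorem{lemma}{Lemma}
\title[Vanishing dissipation in forced critical SQG]{A direct proof of the absence of anomalous dissipation in forced critical SQG}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}
\maketitle
\tableofcontents

\section{Introduction}

A turbulent fluid is expected to lose energy at a mean rate that stays positive as its viscosity tends to zero \cite{Frisch}. For a steadily forced flow the mean is taken over an infinite time interval, before the viscosity is removed. Convergence to an inviscid solution on bounded time intervals therefore does not decide whether such anomalous dissipation occurs.

Constantin, Tarfulea and Vicol \cite{CTV14} showed that it does not occur for the forced critical surface quasi-geostrophic (SQG) equation with added viscosity,
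\begin{equation}\label{sqg}
\pa_t\theta+u\cdot\na\theta+\gamma\D\theta-\nu\Delta\theta=f,\qquad u=R^\perp\theta,
\end{equation}
in $\R^2$. Here $\Lambda=(-\Delta)^{1/2}$, $\D=1+\Lambda$, $R^\perp=\na^\perp\Lambda^{-1}$, the coefficient $\gamma>0$ is fixed, and $f$ does not depend on time. Writing
\[
\langle g\rangle=\limsup_{t\to\infty}\frac1t\int_0^t g(\tau)\,d\tau,
\]
their theorem says that $\nu\langle\|\na\theta\|_{L^2}^2\rangle\to0$ as $\nu\to0$ whenever the force and the initial datum belong to $L^1\cap L^\infty$.

Their proof uses the method of Constantin and Ramos \cite{CR}. Generalized limits of time averages on compact semi-orbits produce stationary statistical solutions. These are shown to converge as $\nu\to0$, and the limit is shown to obey an energy balance, which rules out the anomaly by contradiction. Friedlander and Suen \cite{FS} recently followed the same route for a class of periodic active scalars. A second route is pointed out in \cite{CTV15}: the regularity estimates proved there for critical SQG also give the result, but for more regular forces. The vanishing viscosity results of \cite{DLP} concern a different problem, the dissipation of the $\dot H^{-1/2}$ norm on bounded time intervals.

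In this paper we obtain the theorem of \cite{CTV14} from one energy estimate. We multiply \eqref{sqg} by $\Lambda^{2s}\theta$, with $s>0$ small. The nonlinear term vanishes when $s=0$, and an integration by parts shows that
\[
|(u\cdot\na\theta,\Lambda^{2s}\theta)_{L^2}|\le C_0\,s\,\|\theta\|_{L^\infty}\|\Lambda^{s+\frac12}\theta\|_{L^2}^2 .
\]
By the maximum principle, the damping absorbs this term for an $s$ that does not depend on $\nu$. The resulting gain of $s$ derivatives gives
\[
\nu\langle\|\na\theta\|_{L^2}^2\rangle=O(\nu^{2s}).
\]
The argument takes place at fixed $\nu$, and needs neither statistical solutions nor the regularity theory of the critical equation. It also gives more than the original statement: there is a rate, the rate is uniform over all initial data in $L^2$, and no $L^1$ assumption is made.

The ideas closest to ours are in \cite{CTV15}. That paper propagates a H\"older norm whose exponent is small compared with $\|\theta\|_{L^\infty}^{-1}$, using the equation for finite differences and the nonlinear lower bounds of \cite{CV}. Our estimate is an $L^2$ counterpart, in which Plancherel's theorem replaces the pointwise bounds on the dissipation and on the velocity. The identity \eqref{khm} below is the classical K\'arm\'an--Howarth--Monin computation \cite{Frisch,DR}, and L\'eger \cite{Leger} used a similar one for logarithmic derivatives of a transported scalar. That $L^\infty\cap H^{1/2}$ controls the energy flux was used in \cite{CTV14}, by way of \cite{CET}, and in \cite{CD}. Gaining derivatives from a commutator that is proportional to the gain is a device known for nonlocal elliptic equations \cite{Sch}. To our knowledge these ideas have not been combined before to treat the present problem.

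Section 2 recalls the viscous solutions and proves the maximum principle. Section 3 contains the bound on the nonlinear term, and Section 4 the energy estimate. The main theorem is stated and proved in Section 5.

\section{The Viscous Equation}

We write $\|\cdot\|$ and $(\cdot,\cdot)$ for the norm and scalar product of $L^2(\R^2)$, and $C$ for absolute constants. The symbol of $R^\perp$ is $i\xi^\perp/|\xi|$. Hence $R^\perp$ commutes with translations, preserves $L^2$ norms, and produces divergence-free fields.

Let $\delta_h\phi(x)=\phi(x+h)-\phi(x)$. For $0<\sigma<1$ and $\phi,\psi\in H^1$, Plancherel's theorem and a rotation and dilation in $h$ give
\begin{equation}\label{gag}
(\Lambda^\sigma\phi,\Lambda^\sigma\psi)=c_\sigma\int_{\R^2}\frac{(\delta_h\phi,\delta_h\psi)}{|h|^{2+2\sigma}}\,dh,
\qquad
\frac1{c_\sigma}=\int_{\R^2}\frac{|e^{ih_1}-1|^2}{|h|^{2+2\sigma}}\,dh.
\end{equation}

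\begin{prop}\label{visc}
Let $\nu>0$, $f\in L^2\cap L^\infty$ and $\theta_0\in L^2$. Equation \eqref{sqg} has a unique global solution $\theta(t)=S^{(\nu)}(t,\theta_0)$ that belongs to $C([0,T];L^2)\cap L^2(0,T;H^1)$ for every $T$. For $0<t_1<T$ it satisfies
\begin{equation}\label{reg}
\theta\in C([t_1,T];H^1)\cap L^2(t_1,T;H^2),\qquad \pa_t\theta\in L^2(t_1,T;L^2).
\end{equation}
Moreover,
\begin{equation}\label{max}
\limsup_{t\to\infty}\|\theta(t)\|_{L^\infty}\le\gamma^{-1}\|f\|_{L^\infty}.
\end{equation}
\end{prop}

Existence, uniqueness and \eqref{reg} are obtained exactly as for the 2D Navier--Stokes equations \cite{CF}, and we only recall the estimates. Ladyzhenskaya's inequality gives $\|\phi\|_{L^4}^2+\|R^\perp\phi\|_{L^4}^2\le C\|\phi\|\|\na\phi\|$. Testing \eqref{sqg} with $\theta$ and with $-\Delta\theta$, we find
\begin{align*}
\frac{d}{dt}\|\theta\|^2+2\nu\|\na\theta\|^2&\le\gamma^{-1}\|f\|^2,\\
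\frac{d}{dt}\|\na\theta\|^2+\nu\|\Delta\theta\|^2&\le C\nu^{-3}\|\theta\|^2\|\na\theta\|^4+C\nu^{-1}\|f\|^2.
\end{align*}
The first inequality makes $\|\theta\|^2\|\na\theta\|^2$ integrable on $[0,T]$, so Gronwall's lemma applies to the second one multiplied by $t$. Both hold for the Fourier truncations of \eqref{sqg}, and the bounds pass to the limit. The bound on $\pa_t\theta$ is read from the equation. Uniqueness holds because the difference $v$ of $\theta$ and another solution obeys $\frac{d}{dt}\|v\|^2\le C\nu^{-1}\|\na\theta\|^2\|v\|^2$. These $\nu$-dependent bounds serve only to justify our computations.

We prove the maximum principle \eqref{max} (compare \cite{CC}) by Stampacchia's truncation. Pick $t_1>0$ with $\theta(t_1)\in H^2\subset L^\infty$ and a number $M>\|\theta(t_1)\|_{L^\infty}$. For $t\ge t_1$ put
\[
k(t)=\gamma^{-1}\|f\|_{L^\infty}+Me^{-\gamma(t-t_1)},\qquad w=(\theta-k)_+ .
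\]
Then $w(t_1)=0$, and $w(t)\in H^1\cap L^1$ because $w\le\theta^2/k$. We have $(u\cdot\na\theta,w)=0$ and $(-\Delta\theta,w)=\|\na w\|^2$. Also $(\Lambda\theta,w)\ge0$ by \eqref{gag}, since $\delta_h\theta\,\delta_hw\ge0$. Finally $\theta w\ge kw$ and $k'+\gamma k=\|f\|_{L^\infty}$. Therefore
\[
\frac12\frac{d}{dt}\|w\|^2=\int_{\R^2}(\pa_t\theta-k')\,w\,dx\le\int_{\R^2}(f-\gamma k-k')\,w\,dx\le0 .
\]
Thus $\theta\le k$. The same argument applies to $-\theta$, and \eqref{max} follows.

\section{The Nonlinear Term}

\begin{lemma}\label{flux}
There is an absolute constant $C_0$ such that, for $0<s\le\frac14$, $\theta\in H^2(\R^2)$ and $u=R^\perp\theta$,
\begin{equation}\label{key}
|(u\cdot\na\theta,\Lambda^{2s}\theta)|\le C_0\,s\,\|\theta\|_{L^\infty}\|\Lambda^{s+\frac12}\theta\|^2 .
\end{equation}
\end{lemma}

Consider the vector field
\[
F(h)=\int_{\R^2}\delta_hu\,(\delta_h\theta)^2\,dx .
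\]
It is $C^1$, because $h\mapsto\delta_h\theta$ and $h\mapsto\delta_hu$ are $C^1$ with values in $H^1\subset L^3$. Since $\|\delta_hu\|=\|\delta_h\theta\|$, the Cauchy--Schwarz inequality gives
\begin{equation}\label{Fbound}
|F(h)|\le2\|\theta\|_{L^\infty}\|\delta_h\theta\|^2 .
\end{equation}
We multiply the identity
\[
\delta_h(u\cdot\na\theta)=u\cdot\na_x\delta_h\theta+\delta_hu\cdot\na_h\delta_h\theta
\]
by $2\delta_h\theta$ and integrate in $x$. Because $\na_x\cdot u=0$ and $\na_h\cdot\delta_hu=0$, the result is
\begin{equation}\label{khm}
2\,(\delta_h(u\cdot\na\theta),\delta_h\theta)=\na_h\cdot F(h).
\end{equation}
As $u\cdot\na\theta\in H^1$, we may insert this in \eqref{gag}. Integrating by parts in $h$,
\[
(u\cdot\na\theta,\Lambda^{2s}\theta)=\frac{c_s}{2}\int_{\R^2}\frac{\na_h\cdot F(h)}{|h|^{2+2s}}\,dh
=(1+s)\,c_s\int_{\R^2}\frac{h\cdot F(h)}{|h|^{4+2s}}\,dh .
\]
There are no boundary terms: by \eqref{Fbound}, the circle $|h|=r$ contributes $O(r^{-1-2s}\min\{1,r^2\})$, which vanishes as $r\to0$ and as $r\to\infty$. Now \eqref{Fbound} and \eqref{gag} with $\sigma=s+\frac12$ yield
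\[
|(u\cdot\na\theta,\Lambda^{2s}\theta)|\le2(1+s)\,\frac{c_s}{c_{s+1/2}}\,\|\theta\|_{L^\infty}\|\Lambda^{s+\frac12}\theta\|^2 .
\]

It remains to check that $c_s/c_{s+1/2}\le Cs$. From $|e^{ih_1}-1|\le\min\{2,|h|\}$ and $\frac12<s+\frac12\le\frac34$ we get $1/c_{s+1/2}\le C$. On the other hand, the integral defining $1/c_s$ diverges at infinity when $s=0$. More precisely, for $n\ge1$ the disjoint rectangles $|h_1-(2n-1)\pi|\le\frac\pi2$, $|h_2|\le n$ have area $2\pi n$, and on them $|e^{ih_1}-1|^2\ge2$ and $|h|\le7n$. Hence
\[
\frac1{c_s}\ge\frac1C\sum_{n\ge1}n^{-1-2s}\ge\frac1{2Cs},
\]
and the lemma is proved.

\section{Averaged Energy Estimate}

From now on we fix $s$ such that
\begin{equation}\label{choice}
0<s\le\frac14,\qquad 4C_0\,s\,\|f\|_{L^\infty}\le\gamma^2 .
\end{equation}
This choice involves neither $\nu$ nor $\theta_0$.

\begin{thm}\label{gain}
Let $\nu>0$, $f\in L^2\cap L^\infty$, $\theta_0\in L^2$ and $\theta(t)=S^{(\nu)}(t,\theta_0)$. Then there is a time $t_0>0$ such that
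\begin{equation}\label{avg}
\int_{t_0}^t\left(\gamma\|\Lambda^{s+\frac12}\theta\|^2+\nu\|\Lambda^{s+1}\theta\|^2\right)d\tau
\le2\|\Lambda^s\theta(t_0)\|^2+\frac{4\|f\|^2}{\gamma}\,(t-t_0)
\end{equation}
for all $t\ge t_0$.
\end{thm}

By \eqref{max} and \eqref{choice} there is $t_0>0$ such that $C_0s\|\theta(t)\|_{L^\infty}\le\gamma/2$ for $t\ge t_0$. Set
\[
X=\|\Lambda^s\theta\|^2+\|\Lambda^{s+\frac12}\theta\|^2 .
\]
In view of \eqref{reg} we may multiply \eqref{sqg} by $\Lambda^{2s}\theta$, obtaining for almost every $t\ge t_0$
\[
\frac12\frac{d}{dt}\|\Lambda^s\theta\|^2+\gamma X+\nu\|\Lambda^{s+1}\theta\|^2=(f,\Lambda^{2s}\theta)-(u\cdot\na\theta,\Lambda^{2s}\theta).
\]
By Lemma \ref{flux} the nonlinear term is at most $\gamma X/2$. Since $|\xi|^{4s}\le|\xi|^{2s}(1+|\xi|)$, the forcing term is at most $\|f\|X^{1/2}\le\gamma X/4+\|f\|^2/\gamma$. Consequently
\[
\frac12\frac{d}{dt}\|\Lambda^s\theta\|^2+\frac\gamma4X+\nu\|\Lambda^{s+1}\theta\|^2\le\frac{\|f\|^2}{\gamma},
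\]
and \eqref{avg} follows by integration in time.

\section{Conclusion}

\begin{thm}\label{main}
Let $\gamma>0$ and $f\in L^2(\R^2)\cap L^\infty(\R^2)$, and let $s$ satisfy \eqref{choice}. Then for all $\nu>0$ and all $\theta_0\in L^2(\R^2)$,
\begin{equation}\label{rate}
\nu\limsup_{t\to\infty}\frac1t\int_0^t\|\na S^{(\nu)}(\tau,\theta_0)\|^2\,d\tau\le\frac{4\|f\|^2}{\gamma}\left(\frac\nu\gamma\right)^{2s}.
\end{equation}
In particular, if $\theta_0,f\in L^1(\R^2)\cap L^\infty(\R^2)$, the left side tends to zero as $\nu\to0$.
\end{thm}

The inequality $r^{1-2s}\le1+r$, applied to $r=\nu|\xi|/\gamma$, gives
\[
\nu|\xi|^2\le\left(\frac\nu\gamma\right)^{2s}\left(\gamma|\xi|^{2s+1}+\nu|\xi|^{2s+2}\right).
\]
Hence, by Plancherel's theorem and \eqref{avg},
\[
\nu\int_{t_0}^t\|\na\theta\|^2\,d\tau\le\left(\frac\nu\gamma\right)^{2s}\left(2\|\Lambda^s\theta(t_0)\|^2+\frac{4\|f\|^2}{\gamma}\,(t-t_0)\right).
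\]
Both $\|\Lambda^s\theta(t_0)\|$ and $\int_0^{t_0}\|\na\theta\|^2d\tau$ are finite by Proposition \ref{visc}. Dividing by $t$ and letting $t\to\infty$ at fixed $\nu$ proves \eqref{rate}. The last assertion, which is the main theorem of \cite{CTV14}, follows because $L^1\cap L^\infty\subset L^2$.

The same proof works on the torus, with $x\in\mathbb T^2$ and $h\in\R^2$ in \eqref{gag}. It also works when $R^\perp$ is replaced by any bounded Fourier multiplier that produces real divergence-free fields, with $C_0$ multiplied by the norm of the multiplier. We do not claim that the exponent in \eqref{rate} is optimal. The right side of \eqref{key} uses the full strength of the term $\gamma\Lambda$, so the argument does not reach the equations with weaker damping that were left open in \cite{CTV14}.

\end{document}
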